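\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\KM}{\mathfrak{KM}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ui}{ui}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\title{Optimal estimates for $\varepsilon$-weakly precompact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B50. Secondary: 46E40, 46G10}
\keywords{$\varepsilon$-weakly precompact set; $\ell_1$-sequence; Lebesgue-Bochner space; strongly weakly precompactly generated space; three-space problem}

\begin{document}

\begin{abstract}
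Let $\beta(M)$ be the least $\eps$ for which a bounded subset $M$ of a Banach space is $\eps$-weakly precompact. Rodr\'iguez quantified the theorems of Stegall and of Bourgain, Maurey and Pisier, each time losing a factor~$2$, and asked whether this factor is optimal. We show that the optimal factor is~$1$ in both cases. More generally, we find an exact formula for $\beta(W)$, valid for every bounded set $W\sub L_p(\mu,X)$, $1\leq p<\infty$. It rests on a sharp quantitative form of Talagrand's theorem on sequences in $L_1(\mu,X)$. We also construct subsets of unit balls which have arbitrarily small $\beta$ and yet stay at distance $\frac12$ from the weakly precompact sets of every superspace. It follows that property~$\KM_w$ does not characterize subspaces of strongly weakly precompactly generated spaces. Rodr\'iguez's questions on weak sequential completeness and on the three-space problem for this property are answered in the negative as well.
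\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. The failure of a bounded sequence $(x_n)$ in~$X$ to be weakly Cauchy is measured by
$$
\delta(x_n):=\sup_{x^*\in B_{X^*}}\Big(\limsup_{n}x^*(x_n)-\liminf_{n}x^*(x_n)\Big).
$$
Rodr\'iguez~\cite{rod} calls a bounded set $M\sub X$ {\em $\eps$-weakly precompact} when each sequence in $M$ has a subsequence with $\delta\leq\eps$. By diagonalization there is a least such $\eps$, which we denote by $\beta(M)$; see also \cite[Section~3]{kal}. The weakly precompact sets are those with $\beta(M)=0$.

Weak precompactness passes to absolutely convex hulls (Stegall, see \cite[Addendum]{ros2}). It also passes from the values of a multi-function $F$ to the uniformly integrable sets of selectors of $F$ in $L_1(\mu,X)$ (Bourgain~\cite{bou}, Maurey and Pisier~\cite{pis}). The quantitative versions in \cite[Theorems~2.3 and~2.11]{rod} state that
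$$
\beta(\aco(M))\leq 2\beta(M)\qquad\text{and}\qquad\beta(W)\leq 2\eps,
$$
where $W$ is a uniformly integrable set of selectors of a multi-function with $\eps$-weakly precompact values. Questions~2.10 and~2.21 of that paper ask whether the factor $2$ is optimal.

We prove both inequalities with factor~$1$, which is best possible. The second one is a consequence of our main result, an identity which requires no hypothesis beyond boundedness. For $1\leq p<\infty$ and every non-empty bounded set $W\sub L_p(\mu,X)$,
\begin{equation}\label{eq:main}
\beta(W)=\sup_{(f_n)}\ \inf_{(g_n)}\Big(\big\|\delta(g_n(\cdot))\big\|_{L_p(\mu)}+2\ui(\{g_n:n\in\N\})\Big).
\end{equation}
Here $(f_n)$ runs over the sequences in~$W$, $(g_n)$ runs over the convex block subsequences of $(f_n)$, and
$$
\ui(W):=\lim_{t\to0^+}\sup\Big\{\int_A\|f(\cdot)\|\,d\mu:\ f\in W,\ \mu(A)\leq t\Big\}
$$
is the modulus of uniform integrability, which vanishes if $p>1$.

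The closest earlier result is Talagrand's theorem~\cite{tal}: a bounded sequence in $L_1(\mu,X)$ has a convex block subsequence which, at almost every point, either is weakly Cauchy or has a tail equivalent to the basis of~$\ell_1$. This characterizes the sets with $\beta(W)=0$; see \cite{drs} for weak compactness. Exact formulas for measures of weak non-compactness in the scalar space $L_1(\mu)$ appear in \cite[Section~7]{kks}. To obtain \eqref{eq:main} we show that the convex blocks can be chosen so that their asymptotic $\ell_1$-constant is {\em exactly} half of $\delta$ almost everywhere. This extends both Talagrand's theorem and Behrends' quantitative form~\cite{beh} of Rosenthal's theorem~\cite{ros}.

The remaining numbered questions of \cite{rod} concern generation properties. A space $X$ is {\em strongly weakly precompactly generated} (SWPG) if it contains a weakly precompact set $C_0$ such that, for each $\eps>0$, every weakly precompact set lies in $nC_0+\eps B_X$ for some~$n$. The same definition with weakly compact sets gives the SWCG spaces of~\cite{sw}. A space has {\em property~$\KM_w$} if there are sets $M_{n,p}$ ($n,p\in\N$) with $\beta(M_{n,p})\leq\frac1p$ such that, for each $p$, every weakly precompact set lies in some $M_{n,p}$. {\em Property~$\KM$}, which comes from~\cite{km}, asks instead that the sets $M_{n,p}$ be bounded, that $\overline{M_{n,p}}^{w^*}\sub X+\frac1pB_{X^{**}}$, and that, for each $p$, every weakly compact set lie in some $M_{n,p}$. SWCG spaces have all these properties, and each of them implies~$\KM_w$ (see \cite{km,rod}).

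Section~\ref{sec:sets} deals with sets. We treat convex hulls (Theorem~\ref{theo:aco}), the sharp form of Talagrand's theorem (Theorem~\ref{theo:Tal}) and formula~\eqref{eq:main} (Theorem~\ref{theo:main}). We then show that $\eps$-weakly precompact sets need not be small perturbations of weakly precompact sets, even after enlarging the space (Theorem~\ref{theo:far}). Section~\ref{sec:KM} gives negative answers to Questions~3.4, 3.11 and~3.17 of~\cite{rod}. A space with property~$\KM_w$ need not embed into a SWPG space (Theorem~\ref{theo:notsub}), and it need not have property~$\KM$ when it is weakly sequentially complete (Theorem~\ref{theo:wsc}). Moreover, none of the four properties above is a three-space property (Theorem~\ref{theo:3sp}).

\subsubsection*{Notation and terminology}
Results of \cite{rod} are numbered as in its arXiv version. Throughout, $(\Omega,\Sigma,\mu)$ is a probability space, which we may assume to be complete. We put $\delta(x_n)=\infty$ for unbounded sequences. A {\em convex block subsequence} of $(x_n)$ is a sequence $y_k\in\co\{x_n:n\in I_k\}$, where the sets $I_k\sub\N$ are finite and $\max I_k<\min I_{k+1}$. We write
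$$
\lambda_k(x_n):=\inf\Big\{\Big\|\sum_{n=k}^m a_nx_n\Big\|:\ m\geq k,\ \sum_{n=k}^m|a_n|=1\Big\}
$$
and $\lambda(x_n):=\sup_k\lambda_k(x_n)$. Passing to a convex block subsequence does not increase $\delta$ and does not decrease~$\lambda$. None of $\delta$, $\lambda$, $\beta$ depends on the ambient space. The quantity $\beta$ is subadditive and positively homogeneous, and it is unchanged by taking closures or adding finitely many points.

We use two standard facts on measurability. A continuous surjection between compact metrizable spaces has a Borel right inverse. If $P$ is Polish and $B\in\Sigma\otimes{\rm Borel}(P)$, then the projection of $B$ on $\Omega$ belongs to~$\Sigma$, and $B$ has a measurable selector over it \cite[Theorems~III.22 and~III.23]{cv}. In particular, the supremum of a jointly measurable function over the sections of $B$ is measurable.

\section{$\eps$-weakly precompact sets}\label{sec:sets}

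We start from the following known result. Part (i) follows from \cite[Lemma~5]{kps}. Part (ii) is a form of Behrends' theorem, see \cite[Theorem~2.1]{rod} or \cite[Proposition~3.4]{kal}.

\begin{theo}\label{theo:Beh}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] $2\lambda(x_n)\leq\delta(x_n)$ for every bounded sequence $(x_n)$ in $X$.
\item[(ii)] $\beta(M)=2\sup\{\lambda(x_n):(x_n)\text{ is a sequence in }M\}$ for every non-empty bounded set $M\sub X$.
\end{enumerate}
\end{theo}

\subsection{Absolutely convex hulls}

\begin{theo}\label{theo:aco}
If $M$ is a bounded subset of a Banach space $X$, then $\beta(\overline{\aco}(M))=\beta(M)$.
\end{theo}

Like Stegall's proof and the one in \cite{rod}, ours uses Rademacher functions. The gain comes from testing against them directly, without passing through norm compactness.

\begin{lem}\label{lem:orth}
Let $(S,\nu)$ be a probability space and let $(r_n)$ be an orthogonal sequence in $L_2(\nu)$ with $|r_n|\leq1$. Let $\varphi:S\to B_{X^*}$ be such that $\langle x,\varphi(\cdot)\rangle$ is measurable for all $x\in X$. Then, for every non-empty bounded set $M\sub X$,
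$$
\limsup_{n}\,\sup_{x\in M}\Big|\int r_n\,\langle x,\varphi(\cdot)\rangle\,d\nu\Big|\leq\frac{\beta(M)}2.
$$
\end{lem}
\begin{proof}
Choose $n_1<n_2<\dots$ and $x_k\in M$ such that $\delta(x_k)\leq\beta(M)$ and $|\int r_{n_k}h_k\,d\nu|$ tends to the left-hand side, where $h_k:=\langle x_k,\varphi(\cdot)\rangle$. Put $h:=\frac12(\limsup_kh_k+\liminf_kh_k)$. Then $\limsup_k|h_k-h|\leq\beta(M)/2$ everywhere, and
$$
\Big|\int r_{n_k}h_k\,d\nu\Big|\leq\Big|\int r_{n_k}h\,d\nu\Big|+\int|h_k-h|\,d\nu .
$$
The first term tends to $0$ by Bessel's inequality. The upper limit of the second is at most $\beta(M)/2$ by Fatou's lemma, since the $h_k$ are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:aco}]
Let $(x_n)$ be a sequence in $\aco(M)$ with $c:=\lambda_1(x_n)>0$. By Theorem~\ref{theo:Beh}(ii), it is enough to show that $2c\leq\beta(M)$. We may assume that $M$ is countable and $X$ is separable. By the Hahn--Banach theorem, $x^*\mapsto(x^*(x_n)/c)_n$ maps the $w^*$-compact set
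$$
\{x^*\in B_{X^*}:|x^*(x_n)|=c\text{ for all }n\}
$$
onto $S:=\{-1,1\}^\N$. Let $\varphi$ be a Borel right inverse, $\nu$ the Haar probability on $S$, and $r_n$ the coordinate functions. For every $n$,
$$
c=\int r_n\langle x_n,\varphi(\cdot)\rangle\,d\nu\leq\sup_{x\in M}\Big|\int r_n\langle x,\varphi(\cdot)\rangle\,d\nu\Big|,
$$
and Lemma~\ref{lem:orth} applies.
\end{proof}

\subsection{A sharp form of Talagrand's theorem}

\begin{theo}\label{theo:Tal}
Let $f_n:\Omega\to X$ be strongly measurable functions with $\sup_n\|f_n(\omega)\|<\infty$ a.e. Then $(f_n)$ has a convex block subsequence $(g_n)$ such that
$$
\delta(g_n(\omega))=2\lambda(g_n(\omega))\quad\text{for a.e. }\omega\in\Omega.
$$
\end{theo}

By Theorem~\ref{theo:Beh}(i), this equality is inherited by every convex block subsequence of $(g_n)$. The proof uses Talagrand's idea of stabilizing upper limits along convex blocks~\cite{tal} and Rosenthal's independent pairs of sets~\cite{ros}. The additional task is to separate the pairs by levels whose distance is arbitrarily close to~$\delta$.

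We may assume that $X$ is separable, and hence that $X=C(K)$, where $K$ is the Cantor set. After discarding a null set and dividing by $1+\sup_n\|f_n(\omega)\|$, we may also assume that $\|f_n(\omega)\|\leq1$ everywhere. We regard each $f_n$ as a jointly measurable function on $\Omega\times K$.

Let $\cB$ be the set of convex block subsequences of $(f_n)$. For $g,h\in\cB$, write $h\prec g$ if some tail of $h$ is a convex block subsequence of~$g$. This relation is transitive. A {\em monotone map} assigns to each $g\in\cB$ a measurable function $\Phi(g):\Omega\to[-2,2]$ in such a way that $\Phi(h)\leq\Phi(g)$ whenever $h\prec g$. It is {\em stable at $h$} if $\Phi(h')=\Phi(h)$ a.e. for each $h'\prec h$.

\begin{lem}\label{lem:stab}
Given $g\in\cB$ and monotone maps $\Phi_1,\Phi_2,\dots$, there is $h\prec g$ at which all of them are stable.
\end{lem}
\begin{proof}
Put $I(h):=\sum_j2^{-j}\int\Phi_j(h)\,d\mu$. This is unchanged when $h$ is replaced by a tail. Starting with $g^1:=g$, choose a convex block subsequence $g^{n+1}$ of $g^n$ with $I(g^{n+1})\leq\inf_{h'\prec g^n}I(h')+\frac1n$. The diagonal $h:=(g^n_n)$ belongs to $\cB$ and $h\prec g^n$ for all $n$. If $h'\prec h$, then $I(h)\leq I(g^{n+1})\leq I(h')+\frac1n$ for all $n$. Hence $I(h')=I(h)$, and monotonicity gives the conclusion.
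\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Tal}]
The letters $U,V$ denote non-empty clopen subsets of $K$, and $d$ denotes a positive rational. There are only countably many of each.

{\em Step 1: oscillations.} For $g\in\cB$ put
\begin{gather*}
\osc(g)(\omega,t):=\limsup_ng_n(\omega,t)-\liminf_ng_n(\omega,t),\\
\Phi_U(g)(\omega):=\sup_{t\in U}\osc(g)(\omega,t).
\end{gather*}
Each $\Phi_U$ is a monotone map. By the Riesz representation theorem and dominated convergence, $\Phi_K(g)(\omega)=\delta(g_n(\omega))$. In particular, the latter is a measurable function of~$\omega$. Fix $g\in\cB$ at which every $\Phi_U$ is stable, and define
$$
E_d(\omega):=\{t\in K:\osc(g)(\omega,t)>d\}.
$$
If $h\prec g$, then $\osc(h)\leq\osc(g)$ and $\Phi_U(h)=\Phi_U(g)$ a.e. Therefore, for a.e. $\omega$ and all $U,d$,
\begin{equation}\label{eq:dense}
U\cap E_d(\omega)\neq\emptyset\ \Longrightarrow\ \osc(h)(\omega,t)>d\ \text{ for some }t\in U\cap E_d(\omega).
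\end{equation}

{\em Step 2: levels.} For $h\in\cB$, $U$, $d$ and a choice of sign, consider the measurable functions
\begin{equation}\label{eq:un}
u_n(\omega):=\sup\{\pm h_n(\omega,t):t\in U\cap E_d(\omega)\},
\end{equation}
with $\sup\emptyset:=0$. Since $u_n$ depends convexly on $h_n$, the formula $\Psi(h):=\limsup_nu_n$ defines a monotone map. Fix $h\prec g$ at which all these maps are stable.

We claim that $u_n\to\theta:=\Psi(h)$ in $L_1(\mu)$. As $(u_n-\theta)^+\to0$ in $L_1(\mu)$, the claim can only fail if $\int u_n\,d\mu\leq\int\theta\,d\mu-\eta$ along a subsequence, for some $\eta>0$. By weak compactness in $L_2(\mu)$ and Mazur's theorem, this subsequence has a convex block subsequence converging a.e. to some $v$, and $\int v\,d\mu<\int\theta\,d\mu$. The same coefficients produce $h'\prec h$ with $\Psi(h')\leq v$. This contradicts stability and proves the claim.

Replacing $h$ by a diagonal subsequence, we may assume that all the sequences \eqref{eq:un} converge a.e. Thus, for $\omega$ outside a null set $\Omega_0$, the limits
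$$
a_{d,\omega}(U):=\lim_n\inf_{U\cap E_d(\omega)}h_n(\omega,\cdot),\qquad
b_{d,\omega}(U):=\lim_n\sup_{U\cap E_d(\omega)}h_n(\omega,\cdot)
$$
exist whenever $U$ meets $E_d(\omega)$, and $b_{d,\omega}(U)-a_{d,\omega}(U)>d$ by \eqref{eq:dense}.

{\em Step 3: choice of the levels.} Let $q=(d,U,a,b)$, where $a<b$ are rational. Say that a function {\em splits} a set if it takes on that set a value less than $a$ and a value greater than~$b$. Let $\Omega_q\in\Sigma$ consist of those $\omega$ for which $U$ meets $E_d(\omega)$ and the following holds: for every $V\sub U$ meeting $E_d(\omega)$, the function $h_n(\omega,\cdot)$ splits $V\cap E_d(\omega)$ for all large $n$. We claim that
\begin{equation}\label{eq:levels}
\begin{gathered}
\text{if $\omega\notin\Omega_0$ and $0<c<\delta(h_n(\omega))$, then}\\
\text{$\omega\in\Omega_q$ for some $q=(d,U,a,b)$ with $b-a>c$.}
\end{gathered}
\end{equation}
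Take $d$ and $\eta>0$ with $c+4\eta<d<\delta(h_n(\omega))$, so that $E_d(\omega)\neq\emptyset$. We drop the subscripts $d,\omega$. Among the clopen sets meeting $E_d(\omega)$, choose $U$ for which $b(U)-a(U)$ exceeds the infimum by less than~$\eta$. If $V\sub U$ meets $E_d(\omega)$, then $[a(V),b(V)]\sub[a(U),b(U)]$, and so $a(V)<a(U)+\eta$ and $b(V)>b(U)-\eta$. Any rationals $a\in(a(U)+\eta,a(U)+2\eta)$ and $b\in(b(U)-2\eta,b(U)-\eta)$ now give \eqref{eq:levels}.

{\em Step 4: independence.} For $\omega\in\Omega_q$ and $m\in\N$, consider the finitely many non-empty sets of the form
$$
U\cap E_d(\omega)\cap\bigcap_{i\in P}\{h_i(\omega,\cdot)>b\}\cap\bigcap_{i\in Q}\{h_i(\omega,\cdot)<a\},
$$
where $P,Q\sub\{1,\dots,m\}$. By continuity of the $h_i(\omega,\cdot)$, each contains a non-empty set $V\cap E_d(\omega)$ with $V\sub U$. So there is a least $N_q(\omega,m)\in\N$ such that $h_n(\omega,\cdot)$ splits all of them for every $n\geq N_q(\omega,m)$. This is a measurable function of $\omega$, by the projection theorem.

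Enumerate the quadruples as $q_1,q_2,\dots$ and choose $n_1<n_2<\dots$ so that
$$
\mu\{\omega\in\Omega_{q_j}:N_{q_j}(\omega,n_k)>n_{k+1}\}\leq2^{-k}\quad\text{for }j\leq k.
$$
By the Borel--Cantelli lemma, for each $q$ and a.e. $\omega\in\Omega_q$ there is $k_0$ such that $n_{k+1}\geq N_q(\omega,n_k)$ for all $k\geq k_0$. By induction, starting from $P=Q=\emptyset$, any finite system of conditions
$$
h_{n_k}(\omega,t)>b\quad\text{or}\quad h_{n_k}(\omega,t)<a\qquad(k>k_0),
$$
with at most one condition for each $k$, has a solution $t\in K$. Given finitely many scalars $(c_k)_{k>k_0}$, let $t$ satisfy the first condition when $c_k\geq0$ and the second when $c_k<0$. Let $t'$ satisfy the opposite conditions. Then
$$
2\Big\|\sum_kc_kh_{n_k}(\omega)\Big\|\geq\sum_kc_k\big(h_{n_k}(\omega,t)-h_{n_k}(\omega,t')\big)\geq(b-a)\sum_k|c_k|.
$$
Together with \eqref{eq:levels}, this yields $2\lambda(h_{n_k}(\omega))\geq\delta(h_n(\omega))\geq\delta(h_{n_k}(\omega))$ a.e. By Theorem~\ref{theo:Beh}(i), $(h_{n_k})$ is the required sequence.
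\end{proof}

\subsection{Lebesgue-Bochner spaces}

Fix $1\leq p<\infty$. For a bounded sequence $(g_n)$ in $L_p(\mu,X)$ we write
$$
\Delta_p(g_n):=\|\delta(g_n(\cdot))\|_{L_p(\mu)}+2\ui(\{g_n:n\in\N\})\in[0,\infty].
$$
The measurability of $\delta(g_n(\cdot))$ follows as in Step~1 above. Given a multi-function $F:\Omega\to\mathcal P(X)$, let $S_p(F)$ be the set of all $f\in L_p(\mu,X)$ with $f(\omega)\in F(\omega)$ a.e. Our main result is the following.

\begin{theo}\label{theo:main}
Let $X$ be a Banach space and let $W\sub L_p(\mu,X)$ be non-empty and bounded.
\begin{enumerate}
\item[(i)] $\beta(W)=\sup_{(f_n)}\inf_{(g_n)}\Delta_p(g_n)$, where $(f_n)$ runs over the sequences in $W$ and $(g_n)$ over the convex block subsequences of $(f_n)$.
\item[(ii)] If $W\sub S_p(F)$, where $F(\omega)$ is $\eps(\omega)$-weakly precompact a.e. and $\eps(\cdot)\in L_p(\mu)$, then
$$
\beta(W)\leq\|\eps(\cdot)\|_{L_p(\mu)}+2\ui(W).
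$$
\end{enumerate}
In particular, if $F$ has $\eps$-weakly precompact values a.e., then every uniformly integrable subset of $S_1(F)$ is $\eps$-weakly precompact.
\end{theo}

We need an upper and a lower estimate for sequences.

\begin{lem}\label{lem:upper}
Every bounded sequence $(g_n)$ in $L_p(\mu,X)$ satisfies $\delta(g_n)\leq\Delta_p(g_n)$.
\end{lem}
\begin{proof}
Assume that $\Delta_p(g_n)<\infty$. Then the sets
\begin{equation}\label{eq:AR}
A_R:=\{\omega:\sup_n\|g_n(\omega)\|\leq R\},\qquad R\in\N,
\end{equation}
increase to a set of full measure. A functional in the unit ball of $L_p(\mu,X)^*$ is represented by a $w^*$-scalarly measurable function $\varphi:\Omega\to X^*$ such that $\psi:=\|\varphi(\cdot)\|$ lies in the unit ball of $L_{p'}(\mu)$, where $p'$ is the conjugate exponent \cite[Theorem~1.5.4]{cm}. For $n,m\geq k$,
\begin{multline*}
|\langle g_n-g_m,\varphi\rangle|\leq\int_{A_R}\sup_{i,j\geq k}|\langle g_i(\cdot)-g_j(\cdot),\varphi(\cdot)\rangle|\,d\mu\\
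+2\sup_i\int_{\Omega\setminus A_R}\|g_i(\cdot)\|\psi\,d\mu .
\end{multline*}
By dominated convergence, the limit of the first term as $k\to\infty$ is at most $\int\delta(g_n(\cdot))\psi\,d\mu\leq\|\delta(g_n(\cdot))\|_{L_p(\mu)}$. The limit of the second as $R\to\infty$ is at most $2\ui(\{g_n\})$ if $p=1$, and is $0$ by H\"older's inequality if $p>1$.
\end{proof}

In the other direction, the definition of $\lambda_k$ gives $\lambda_k(g_n)\geq\|\lambda_k(g_n(\cdot))\|_{L_p(\mu)}$. By monotone convergence,
\begin{equation}\label{eq:lambda}
\lambda(g_n)\geq\|\lambda(g_n(\cdot))\|_{L_p(\mu)}.
\end{equation}

\begin{lem}\label{lem:lower}
Every bounded sequence $(f_n)$ in $L_p(\mu,X)$ has a convex block subsequence $(g_n)$ such that $\delta(g_n(\omega))=2\lambda(g_n(\omega))$ a.e. and $\Delta_p(g_n)\leq2\lambda(g_n)$.
\end{lem}
\begin{proof}
By Koml\'os' theorem~\cite{kom}, we may pass to a subsequence for which the Ces\`aro means of $(\|f_n(\cdot)\|)$ converge a.e. to a finite limit. The averages of $f_n$ over $2^k<n\leq2^{k+1}$ then form a sequence which is bounded at almost every point. Theorem~\ref{theo:Tal}, applied to these averages, gives $(g_n)$ with the first property. If $p>1$, the second follows from \eqref{eq:lambda}.

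Let $p=1$ and define $A_R$ by \eqref{eq:AR}. Passing to a subsequence, assume that $s_R:=\lim_n\int_{\Omega\setminus A_R}\|g_n(\cdot)\|\,d\mu$ exists for all $R$. The numbers $s_R$ decrease to some $s\geq0$. Since
$$
\int_A\|g_n(\cdot)\|\,d\mu\leq R\mu(A)+\int_{\Omega\setminus A_R}\|g_n(\cdot)\|\,d\mu,
$$
we have $\ui(\{g_n\})\leq s$. Choosing alternately an integer and a term of the sequence, we find $R_1<R_2<\dots$ and a further subsequence, still denoted by $(g_n)$, such that
$$
\int_{\Omega\setminus A_{R_n}}\|g_n(\cdot)\|\,d\mu>s-\frac1n,\qquad\int_{\Omega\setminus A_{R_{n+1}}}\|g_n(\cdot)\|\,d\mu<\frac1n .
$$
The sets $D_n:=A_{R_{n+1}}\setminus A_{R_n}$ are pairwise disjoint. Fix $\eta>0$ and any $R$ with $s_R<s+\eta$. For large $n$ we have $D_n\cap A_R=\emptyset$ and
$$
\int_{D_n}\|g_n(\cdot)\|\,d\mu>s-\eta,\qquad\int_{\Omega\setminus(A_R\cup D_n)}\|g_n(\cdot)\|\,d\mu<2\eta.
$$
So, if $k$ is large and $\sum_{n=k}^m|a_n|=1$, integrating separately over $A_R$ and its complement gives
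$$
\Big\|\sum_{n=k}^ma_ng_n\Big\|_{L_1(\mu,X)}\geq\int_{A_R}\lambda_k(g_n(\cdot))\,d\mu+s-3\eta .
$$
Letting $k\to\infty$, then $R\to\infty$, and finally $\eta\to0$, we get
$\lambda(g_n)\geq\int\lambda(g_n(\cdot))\,d\mu+s\geq\frac12\Delta_1(g_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $(f_n)$ be a sequence in $W$. By Theorem~\ref{theo:Beh}(i) and Lemma~\ref{lem:upper}, each convex block subsequence $(g_n)$ satisfies
$$
2\lambda(f_n)\leq2\lambda(g_n)\leq\delta(g_n)\leq\Delta_p(g_n).
$$
Theorem~\ref{theo:Beh}(ii) now gives the inequality ``$\leq$'' in (i). If $(g_n)$ is chosen as in Lemma~\ref{lem:lower}, then Theorems~\ref{theo:Beh}(ii) and~\ref{theo:aco} give
$$
\Delta_p(g_n)\leq2\lambda(g_n)\leq\beta(\co(W))=\beta(W),
$$
which completes the proof of (i). Under the assumptions of (ii), the same $(g_n)$ satisfies $\ui(\{g_n\})\leq\ui(W)$ and
$$
\delta(g_n(\omega))=2\lambda(g_n(\omega))\leq\beta(\co(F(\omega)))\leq\eps(\omega)\quad\text{a.e.}
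$$
Hence (ii) follows from (i).
\end{proof}

For measurable multi-functions the estimate becomes an equality.

\begin{cor}\label{cor:sel}
Let $X$ be separable. Suppose that $F$ has non-empty values, that its graph belongs to $\Sigma\otimes{\rm Borel}(X)$, and that $F(\omega)\sub\psi(\omega)B_X$ for some $\psi\in L_p(\mu)$. Then $\beta(F(\cdot))$ is measurable and
$$
\beta(S_p(F))=\|\beta(F(\cdot))\|_{L_p(\mu)}.
$$
\end{cor}
\begin{proof}
The set of pairs $(\omega,(x_n))$ with $x_n\in F(\omega)$ for all $n$ is measurable in $\Omega\times X^\N$, and $\lambda$ is Borel on $X^\N$. So $\beta(F(\cdot))$ is measurable, by Theorem~\ref{theo:Beh}(ii). Given $\eta>0$, measurable selection provides $f_n\in S_p(F)$ with $2\lambda(f_n(\omega))\geq\beta(F(\omega))-\eta$. Now \eqref{eq:lambda} gives ``$\geq$''. Theorem~\ref{theo:main}(ii) gives ``$\leq$'', since $\ui(S_p(F))=0$.
\end{proof}

\begin{rem}\rm
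The coefficient of $\ui(W)$ is also optimal. If $W$ is a normalized disjoint sequence in $L_1[0,1]$, then $\beta(W)=2$ and $\ui(W)=1$, while $F$ can be taken with finite values. Convex blocks cannot be replaced by subsequences in Theorem~\ref{theo:main}(i): the Rademacher sequence is weakly null, but each of its subsequences has $\Delta_p=2$.
\end{rem}

\subsection{Distance to weakly precompact sets}

If $C$ is weakly precompact, then $\beta(C+cB_X)\leq2c$. One might hope that every set with small $\beta$ is contained in such a set with small $c$, at least in a larger space. The next theorem rules this out. Its constant $\frac12$ is optimal, since $C$ may consist of the constant function~$\frac12$.

\begin{theo}\label{theo:far}
For every $N\in\N$ there are a compact metrizable space $K_N$ and a countable set $A_N\sub C(K_N)$ of $[0,1]$-valued functions such that:
\begin{enumerate}
\item[(i)] $\beta(A_N)\leq\frac1N$;
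\item[(ii)] if a Banach space $Z$ contains $C(K_N)$ isometrically and $A_N\sub C+cB_Z$ for some weakly precompact set $C\sub Z$ and $c\geq0$, then $c\geq\frac12$.
\end{enumerate}
\end{theo}

Let $\mathbb F_2$ be the field with two elements. Consider the compact groups
$$
D:=\mathbb F_2^{\N},\qquad G:=\prod_{1\leq i,j\leq N,\ i\neq j}\mathbb F_2^{\N\times\N},\qquad K_N:=D^N\times G.
$$
We identify elements of $D$ with subsets of $\N$ and write $[k]:=\{1,\dots,k\}$. Define a continuous bi-additive map $H:D^N\times D^N\to G$ by
$$
H(x,u)_{ij}(m,n):=x_i(m)u_j(n)\qquad(i\neq j).
$$
In $D$ and in $G$, the symbol $\equiv_k$ denotes agreement at all entries whose indices from $\N$ lie in $[k]$. The set $A_N$ consists of the functions $f_{k,x,\gamma}$, for $k\in\N$, $x\in D^N$ and $\gamma\in G$, given by
$$
f_{k,x,\gamma}(u,w):=
\begin{cases}
\frac1N\big|\{i:x_i\cap u_i\cap[k]=\emptyset\}\big|&\text{if }w+H(x,u)\equiv_k\gamma,\\
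0&\text{otherwise.}
\end{cases}
$$
For fixed $k$, this expression depends on finitely many entries of $x,\gamma,u,w$. So $A_N$ is a countable subset of $C(K_N)$. The role of $H$ is to ensure that, along a suitable subsequence, at most one of the $N$ disjointness conditions can oscillate.

\begin{proof}[Proof of Theorem~\ref{theo:far}(i)]
Let $f_n=f_{k_n,x^n,\gamma^n}$. It suffices to find a subsequence whose oscillation at every point of $K_N$ is at most $\frac1N$. If $(k_n)$ is bounded, there is a constant subsequence. So, passing to subsequences as needed, we assume that $(k_n)$ is strictly increasing, that $x^n\to x$ and $\gamma^n\to\gamma$, and that
$$
I:=\{i:x_i^n\not\equiv_{k_n}x_i\}
$$
does not depend on $n$. Put $J:=\{j\in[N]:I\setminus\{j\}\neq\emptyset\}$ and note that $|I\setminus J|\leq1$.

Let $C_n:=\{(u,w):w+H(x^n,u)\equiv_{k_n}\gamma^n\}$. A point lying in infinitely many $C_n$ satisfies $w=\gamma+H(x,u)$. A point of this form lies in $C_n$ if and only if $u$ belongs to
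$$
S_n:=\{u\in D^N:H(x+x^n,u)\equiv_{k_n}\gamma+\gamma^n\}.
$$
If infinitely many $S_n$ are empty, the corresponding $f_n$ tend pointwise to~$0$. Otherwise we may choose $v^n\in S_n$ and assume that $v^n\to v$. By the definitions of $H$ and $J$,
$$
S_n=\{u:\ u_j\equiv_{k_n}v^n_j\text{ for all }j\in J\}.
$$
If $u$ lies in infinitely many $S_n$, then $u_j=v_j$ for all $j\in J$. For any $u$ with the latter property, $u\in S_n$ if and only if $v\in S_n$. We may assume that $v$ lies in no $S_n$ or in all of them. In the first case $f_n\to0$ pointwise. In the second case $f_n\to0$ outside
$$
S:=\{(u,\gamma+H(x,u)):u_j=v_j\text{ for all }j\in J\},
$$
while on $S$ we have $f_n=\frac1N\sum_ib_{n,i}$, where $b_{n,i}$ is the indicator of the condition $x_i^n\cap u_i\cap[k_n]=\emptyset$.

If $i\notin I$, we can replace $x^n_i$ by $x_i$ in this condition, so $(b_{n,i})_n$ is non-increasing. If $i\in J$, then $b_{n,i}$ is constant on $S$, and we may assume that the constant does not depend on~$n$. Hence $(b_{n,i})_n$ converges pointwise on $S$ for all but at most one~$i$.
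\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:far}(ii)]
For each $f\in A_N$ choose $z(f)\in C$ with $\|f-z(f)\|\leq c$. We may assume that $C$ is countable and $Z$ is separable. The elements of $B_{Z^*}$ which extend point evaluations form a $w^*$-compact set, which maps continuously onto~$K_N$. So there is a Borel map $\varphi:K_N\to B_{Z^*}$ such that $\varphi(y)$ extends evaluation at~$y$. Using the Haar probability on $G$, define Borel functions
$$
\Phi_k(x,u):=\int_G\big\langle z(f_{k,x,w+H(x,u)}),\varphi(u,w)\big\rangle\,dw .
$$
They satisfy
\begin{equation}\label{eq:approx}
\Big|\Phi_k(x,u)-\tfrac1N\big|\{i:x_i\cap u_i\cap[k]=\emptyset\}\big|\Big|\leq c.
\end{equation}
We regard $\Phi_k$ as a function of the $N$ pairs $(x_i,u_i)\in D\times D$.

Let $\nu$ be the probability on $D\times D=(\mathbb F_2^2)^\N$ whose coordinates are independent and uniformly distributed on $\{(0,0),(0,1),(1,0)\}$. For $s\in\{0,1\}$, let $\nu_{n,s}$ be the same product measure, except that its $n$th coordinate is fixed at $(1,s)$. Put $\sigma_T:=\frac1T\sum_{n=1}^T\nu_{n,1}$.

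\smallskip
{\em Claim. Let $i\in[N]$ and let $\pi$ be a Borel probability on the product of the factors $D\times D$ other than the $i$th. Then}
$$
\lim_{T\to\infty}\sup_k\Big|\int\Phi_k\,d(\sigma_T\otimes\pi)-\int\Phi_k\,d(\nu\otimes\pi)\Big|=0 .
$$

The densities $d\nu_{n,0}/d\nu$ are independent, with mean $1$ and variance~$2$. Hence $\frac1T\sum_{n\leq T}\nu_{n,0}\to\nu$ in total variation. Since $|\Phi_k|\leq1+c$, it suffices to prove that
$$
d_{n,k}:=\int\Phi_k\,d(\nu_{n,1}\otimes\pi)-\int\Phi_k\,d(\nu_{n,0}\otimes\pi)
$$
tends to $0$ as $n\to\infty$, uniformly in $k$.

Let $e_n\in D^N$ have $\{n\}$ as its $i$th component and all other components empty. Let $r_n$ be $1$ if $(x_i(n),u_i(n))=(0,1)$, be $-1$ if this pair is $(0,0)$, and be $0$ otherwise. Then
$$
d_{n,k}=3\int r_n\,\Phi_k(x+e_n,u)\,d(\nu\otimes\pi).
$$
The substitution $w=\gamma+H(x,u)$ gives
$$
\Phi_k(x+e_n,u)=\int_G\big\langle z(f_{k,\,x+e_n,\,\gamma+H(e_n,u)}),\varphi(u,\gamma+H(x,u))\big\rangle\,d\gamma .
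$$
The key point is that $H(e_n,u)$ does not depend on $u_i$, because $H$ has no diagonal components. Fix $\gamma$, $x$ and $(u_j)_{j\neq i}$, and integrate first in~$u_i$. The conditional law of $u_i$ is the Haar probability $m_{x_i}$ on $\{u_i\in D:u_i\cap x_i=\emptyset\}$, and the $r_n$ are orthogonal in $L_2(m_{x_i})$. As the vector $z(\cdots)\in C$ is now fixed, the inner integral is bounded in absolute value by
$$
\sup_{z\in C}\Big|\int r_n\,\big\langle z,\varphi(u,\gamma+H(x,u))\big\rangle\,dm_{x_i}(u_i)\Big|.
$$
This quantity does not involve $k$. It is uniformly bounded, it is measurable in the fixed variables because $C$ is countable, and it tends to $0$ by Lemma~\ref{lem:orth}. Dominated convergence proves the Claim.

\smallskip
Fix $\eta>0$. By the Claim we can choose $T_1,\dots,T_N$ successively so that the measures $P_i:=\sigma_{T_1}\otimes\dots\otimes\sigma_{T_i}\otimes\nu^{\otimes(N-i)}$ satisfy
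$$
\sup_k\Big|\int\Phi_k\,dP_i-\int\Phi_k\,dP_{i-1}\Big|\leq\frac\eta N\qquad(1\leq i\leq N).
$$
Take $k\geq\max_iT_i$. Under $P_0$, almost surely all the sets $x_i\cap u_i\cap[k]$ are empty. Under $P_N$, almost surely none of them is. By \eqref{eq:approx}, $\int\Phi_k\,dP_0\geq1-c$ and $\int\Phi_k\,dP_N\leq c$. Hence $1-2c\leq\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Banach spaces having property~$\KM_w$}\label{sec:KM}

Our separable examples come from one construction. Suppose that for each $m\in\N$ we are given a separable Banach space $E_m$ and a set $A_m=\{a_{m,k}:k\in\N\}\sub B_{E_m}$. Let $T_m:\ell_1\to E_m$ be the operator sending the $k$th unit vector to $a_{m,k}$, and put $E:=(\bigoplus_mE_m)_{\ell_2}$. The {\em space associated with $(A_m)$} is the space $X$ of all $x=(x_m)\in(\ell_1)^\N$ such that
$$
Ux:=(T_mx_m)_m\in E\qquad\text{and}\qquad Vx:=(x_m/m)_m\in\ell_1(\ell_1),
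$$
with the norm $\|Ux\|+\|Vx\|$. It is a separable Banach space, because $(U,V)$ identifies it with the closed subspace
$$
\{(y,v):y_m=mT_mv_m\text{ for all }m\}\sub E\oplus_1\ell_1(\ell_1).
$$
We write $U_mx:=T_mx_m$, so that $\|U_m\|\leq1$. We denote by $e_{m,k}\in X$ the element whose only non-zero term is the $k$th unit vector in position~$m$.

Adding small multiples of the $\ell_1$-norm is a familiar device in quantitative counterexamples, cf.~\cite{kks,kps}. Part (iii) below is a version of the diagonal argument used for $\ell_p$-sums in \cite{km} and \cite[Theorem~3.23]{rod}.

\begin{lem}\label{lem:X}
Let $X$ be the space associated with $(A_m)$.
\begin{enumerate}
\item[(i)] $X$ is weakly sequentially complete.
\item[(ii)] If $\beta(A_m)\leq\frac1m$ for all $m$, then $X$ has property~$\KM_w$.
\item[(iii)] If every weakly compact subset of $X$ lies in one of the sets $M_1,M_2,\ldots\sub X$, then $A_n\sub U_n(M_n)$ for some $n$.
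\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $(x^j)$ be weakly Cauchy. By the Schur property, $(Vx^j)$ converges in norm to some $v$. Put $x:=(mv_m)_m$. The sequence $(Ux^j)$ is bounded and converges coordinatewise in norm to $(T_mx_m)_m$. Hence $x\in X$ and $Ux^j\to Ux$ weakly, so $x^j\to x$ weakly.

(ii) We first show that every bounded set $M\sub X$ satisfies
\begin{equation}\label{eq:V}
\beta(M)\leq3\eps,\qquad\text{where }\eps:=\sup_{x\in M}\|Vx\|.
\end{equation}
Let $(x^j)$ be a sequence in $M$. We may assume that $\|x^j_m\|_1/m\to t_m$ for each $m$, and then $\sum_mt_m\leq\eps$. For every $\eta>0$ we eventually have $T_mx_m^j\in(mt_m+\eta)\overline{\aco}(A_m)$. Theorem~\ref{theo:aco} therefore gives $\beta(\{T_mx^j_m:j\in\N\})\leq t_m$. Along a diagonal subsequence, $\delta((T_mx_m^j)_j)\leq t_m$ for all~$m$. Finitely supported functionals are dense in $B_{E^*}$, so $\delta(Ux^j)\leq\sum_mt_m\leq\eps$. Since $\delta(Vx^j)\leq2\eps$, we obtain \eqref{eq:V}.

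Let $X_n:={\rm span}\{e_{m,k}:m,k\leq n\}$ and let $Q_n:X\to X_n$ be the coordinate projection. Define
$$
M_{n,p}:=nB_{X_n}+\{x\in nB_X:\|Vx\|\leq\tfrac1{3p}\}.
$$
Then $\beta(M_{n,p})\leq\frac1p$ by \eqref{eq:V}. If $C\sub X$ is weakly precompact, then $V(C)$ is relatively norm compact. So there is $l$ such that $\|V(x-Q_lx)\|\leq\frac1{3p}$ for all $x\in C$. As $C$ and $Q_l$ are bounded, $C\sub M_{n,p}$ for large $n$.

(iii) Otherwise, for each $n$ there is $k_n$ with $e_{n,k_n}\notin M_n$. We have $\|Ve_{n,k_n}\|=\frac1n$, and $(Ue_{n,k_n})$ is bounded and disjointly supported in~$E$. So $(e_{n,k_n})$ is weakly null. Together with $0$, it forms a weakly compact set contained in no $M_n$.
\end{proof}

\subsection{Subspaces of SWPG spaces}

\begin{theo}\label{theo:notsub}
There is a separable weakly sequentially complete Banach space with property~$\KM_w$ which is not isomorphic to a subspace of any SWPG space.
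\end{theo}
\begin{proof}
Let $X$ be associated with the sets $A_m\sub C(K_m)$ of Theorem~\ref{theo:far}. By Lemma~\ref{lem:X}, only the last assertion needs proof. Suppose that $Z$ is SWPG, as witnessed by $C_0$, and that $J:X\to Z$ is an operator with $\|Jx\|\geq\|x\|$ for all~$x$. Lemma~\ref{lem:X}(iii), applied to $M_n:=J^{-1}(nC_0+\frac14B_Z)$, gives $n$ with $A_n\sub U_n(M_n)$. By the Hahn--Banach theorem, $U_nJ^{-1}:J(X)\to C(K_n)$ extends to an operator $S:Z\to\ell_\infty(K_n)$ with $\|S\|\leq1$. Then
$$
A_n\sub nS(C_0)+\tfrac14B_{\ell_\infty(K_n)},
$$
which contradicts Theorem~\ref{theo:far}(ii).
\end{proof}

\subsection{Weak sequential completeness}

\begin{theo}\label{theo:wsc}
There is a separable weakly sequentially complete Banach space which has property~$\KM_w$ and fails property~$\KM$.
\end{theo}
\begin{proof}
Let each $A_m$ be the summing basis of $E_m=c_0$, so that $\beta(A_m)=0$. The associated space $X$ is weakly sequentially complete and has property~$\KM_w$. Suppose that sets $M_{n,p}$ witness property~$\KM$. By Lemma~\ref{lem:X}(iii), $A_n\sub U_n(M_{n,2})$ for some $n$. Hence
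$$
(1,1,\dots)\in\overline{A_n}^{w^*}\sub U_n^{**}\big(\overline{M_{n,2}}^{w^*}\big)\sub c_0+\tfrac12B_{\ell_\infty},
$$
which is false.
\end{proof}

\subsection{The three-space problem}

Separable Schur spaces and Hilbert spaces are SWCG~\cite{sw}. So the next theorem shows that none of SWCG, SWPG, $\KM$ and $\KM_w$ is a three-space property.

\begin{theo}\label{theo:3sp}
There are Banach spaces $Z_1,Z_2$ and separable Schur subspaces $Y_i\sub Z_i$ such that each $Z_i/Y_i$ is isomorphic to a Hilbert space and:
\begin{enumerate}
\item[(i)] $Z_1$ is separable and is not SWPG;
\item[(ii)] $Z_2$ fails property~$\KM_w$.
\end{enumerate}
\end{theo}

Both examples use the pull-back construction, a standard source of three-space counterexamples~\cite{cg}. For (ii) we also use the following result of Hagler~\cite{hag}: {\em the dual $JH^*$ of his tree space has the Schur property, and there is a surjective operator $\pi:JH^*\to c_0(\Gamma)$ with separable kernel, where $\Gamma$ has the cardinality of the continuum.}

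\begin{proof}[Proof of Theorem~\ref{theo:3sp}]
(i) Let each $A_m$ be the unit vector basis of $E_m=\ell_2$, and let $X$ be the associated space. Suppose that $C_0$ witnesses that $X$ is SWPG. Lemma~\ref{lem:X}(iii) gives $A_n\sub nU_n(C_0)+\frac12B_{\ell_2}$ for some~$n$. But $U_n$ factors through $\ell_1$, so $U_n(C_0)$ is relatively norm compact, whereas $A_n$ is $\sqrt2$-separated. Thus $X$ is not SWPG. Being SWPG passes to complemented subspaces, so $Z_1:=X\oplus\ell_1$ is not SWPG either.

Let $q$ be a quotient operator from $\ell_1$ onto the Hilbert space $E$, and let $Y_1$ be the kernel of the surjection $Z_1\to E$ given by $(x,a)\mapsto Ux+qa$. If $((x^j,a^j))_j$ is weakly null in $Y_1$, then $\|a^j\|\to0$ and $\|Vx^j\|\to0$ by the Schur property of $\ell_1$. Moreover, $\|Ux^j\|=\|qa^j\|\to0$. Hence $Y_1$ is a Schur space.

(ii) Regarding elements of $\ell_2(\Gamma)$ as elements of $c_0(\Gamma)$, put
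$$
Z_2:=\{(y,a)\in JH^*\oplus\ell_2(\Gamma):\pi y=a\}.
$$
The second coordinate maps $Z_2$ onto $\ell_2(\Gamma)$. Its kernel $Y_2=\ker\pi\times\{0\}$ is a separable Schur space.

Choose a bounded family $z_\gamma=(y_\gamma,e_\gamma)\in Z_2$, where the $e_\gamma$ are the unit vectors. Suppose that sets $M_{n,p}$ witness property~$\KM_w$ for $Z_2$. Then there are uncountable sets $\Gamma\supseteq\Gamma_1\supseteq\Gamma_2\supseteq\dots$ and integers $n_p$ with $z_\gamma\in M_{n_p,p}$ for all $\gamma\in\Gamma_p$. Pick distinct $\gamma_p\in\Gamma_p$. The set $\{z_{\gamma_j}:j\in\N\}$ has $\beta\leq\frac1p$ for every $p$, so it is weakly precompact. By the Schur property of $JH^*$, the sequence $(y_{\gamma_j})$ has a norm convergent subsequence. This is impossible, since $\pi y_{\gamma_j}=e_{\gamma_j}$.
\end{proof}

The argument in (ii) depends on non-separability, and we have not been able to settle the following case.

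\begin{question}
Is $\KM_w$ a three-space property within the class of separable Banach spaces?
\end{question}

\end{document}
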